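\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Si}{\Sigma}
\newcommand{\mk}{\overline K}

\title{Nonfillable tight contact structures on negative surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li, Wan and Zhou proved that every negative surgery on a knot in $S^3$ carries a tight contact structure. We show that their construction can give nonfillable structures, even when the knot is hyperbolic. If $K$ is a fibered, strongly quasipositive knot of genus $g>0$ and $\mk$ is its mirror image, then $S^3_{-r}(\mk)$ carries a tight contact structure with no weak symplectic filling for every rational $r\ge 4g+6$. Using correction terms we lower the threshold to about $2gb/(b-3)$, where $b>3$ is a number read off from the knot Floer complex of $K$.
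\end{abstract}

\section{Introduction}

Eliashberg and Gromov showed that a symplectically fillable contact structure is tight. The converse fails, as first proved by Etnyre and Honda \cite{EH}, and counterexamples are now known on many Seifert fibered spaces \cite{LS} and on hyperbolic manifolds \cite{BE,KT}. In this paper contact structures are positive, and \emph{fillable} means weakly symplectically fillable.

Write $S^3_s(J)$ for the result of $s$--surgery on a knot $J\subset S^3$. Li, Wan and Zhou \cite{LWZ} proved that $S^3_s(J)$ carries a tight contact structure whenever $s<0$. Their structures come from Legendrian surgery on knots in possibly overtwisted spheres, so the construction provides no filling. This raises a question:
\begin{enumerate}
\item[(P)] For which knots $J$ and slopes $s<0$ is every tight contact structure on $S^3_s(J)$ fillable? In particular, is this so when $J$ is hyperbolic and $s$ is sufficiently negative?
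\end{enumerate}
For the figure--eight knot and $s\le -5$ all tight structures are fillable, by the classification of Conway and Min \cite{CM}. The obstructions used for positive slopes do not address (P). The one in \cite{LS,KT} needs a manifold that bounds no negative definite 4--manifold, whereas the trace of a negative surgery is negative definite. The criterion of Mark and Tosun \cite{MT} concerns positive contact surgeries. The closest earlier results are those of Ohta and Ono \cite{OO2} and of Golla and Starkston \cite{GS}; see also \cite{Ch}. They obstruct fillings of the concave boundary of a rational cuspidal curve, which is a negative surgery on the mirror image of a connected sum of algebraic knots. None of these knots is hyperbolic.

Here we answer the second part of (P) in the negative. By \cite{He}, a fibered knot is strongly quasipositive exactly when its open book supports the standard contact structure on $S^3$. We denote the mirror image of $K$ by $\mk$.

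\begin{thm}\label{t:main}
Let $K\subset S^3$ be a fibered, strongly quasipositive knot of genus $g>0$. For every rational number $r\ge 4g+6$, the manifold $S^3_{-r}(\mk)$ carries a contact structure which has nonzero Ozsv\'ath--Szab\'o invariant, and is therefore tight, but is not fillable.
\end{thm}

The hypothesis holds for nontrivial positive braid knots and for nontrivial knots with a positive $L$--space surgery. For example, the pretzel knot $P(-2,3,7)$ has genus $5$, and its surgeries of slope greater than $20$ are hyperbolic.

\begin{cor}
Let $K=P(-2,3,7)$. For every rational $r\ge26$, the hyperbolic manifold $S^3_{-r}(\mk)$ carries a tight, nonfillable contact structure.\qed
\end{cor}

For many knots the threshold can be nearly halved. Let $V_0\ge V_1\ge\cdots$ be the integers that determine the correction terms of surgeries on $K$ \cite{NW}, and set
\[
b(K)=\#\{i\ge0\mid V_i=1\}.
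\]
If $K$ is an $L$--space knot of genus $g\ge2$, its Alexander polynomial begins $t^g-t^{g-1}+t^{g-b(K)}$.

\begin{thm}\label{t:refined}
Let $K$ be as in Theorem~\ref{t:main}, and suppose that $b=b(K)>3$. Then the conclusion of Theorem~\ref{t:main} holds for every rational $r$ with
\[
\lfloor r\rfloor>\frac{b}{b-3}\,(2g-2).
\]
\end{thm}

\noindent\textbf{Remarks.} (1) We have not seen (P) recorded as a conjecture, and we fall short of answering its first part. We say nothing about nonfibered knots, and we do not find the exact slope at which fillability is lost. For large $r$ the manifolds above also carry Stein fillable structures, given by Legendrian surgery in the standard sphere.

(2) We glue a hypothetical filling to a cap and study the resulting closed manifold, as in \cite{OO2,GS}. Caps built from fibered links go back to Gay \cite{Ga1}. The bound $4g+5$ on the square of a genus $g$ curve is due to Hartshorne \cite{Ha} for algebraic surfaces and to K\"utle \cite{Ku} for symplectic ones. We include a proof of the case we need, since the same estimate gives Theorem~\ref{t:refined}. Our use of correction terms follows Borodzik and Livingston \cite{BL}.

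\medskip
Section~\ref{s:background} collects the results that we quote. Theorem~\ref{t:main} is proved in Section~\ref{s:main} and Theorem~\ref{t:refined} in Section~\ref{s:refined}.

\section{Open books, contact invariants and rational surfaces}\label{s:background}

\subsection*{Open books and symplectic cobordisms}

Let $M(\Si,h)$ denote the contact manifold supported by the open book with page $\Si$ and monodromy $h$.

\begin{thm}[\cite{Ba,BEV,Av}]\label{t:monoid}
There is a Stein cobordism $V$ from $M(\Si,h_1)\sqcup M(\Si,h_2)$ to $M(\Si,h_1h_2)$. It is obtained from a product cobordism by attaching $\Si\times[-1,1]^2$ along a neighborhood of one page in each component. A parallel copy of this page is a page of $M(\Si,h_1h_2)$.
\end{thm}

\begin{thm}[\cite{GaS,We}]\label{t:capping}
Let $(\Si',h')$ be obtained from $(\Si,h)$ by capping off some, but not all, boundary components with disks. If $M(\Si,h)$ is strongly fillable, then $M(\Si',h')$ is fillable.
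\end{thm}

\begin{thm}[\cite{Ga2}]\label{t:bundle}
Suppose that $\Si$ has genus $g$ and $n\ge1$ boundary components, and let $T$ be the product of one right--handed twist along each of them. Then $M(\Si,T)$ is the concave boundary of a symplectic disk bundle $D$ whose zero section is a symplectic surface of genus $g$ and square $n$. The binding components bound fibers of $D$.
\end{thm}

We also use that a fillable contact structure on a rational homology sphere is strongly fillable \cite{OO1}.

\subsection*{Contact Ozsv\'ath--Szab\'o invariants}

The invariant $c(\xi)\in\widehat{HF}(-Y)$ vanishes when $\xi$ is overtwisted \cite{OS2}, and its nonvanishing is preserved by Legendrian surgery \cite[Corollary~2.3]{LS}. Let $\mathfrak L$ be the Legendrian invariant of \cite{LOSS}.

\begin{thm}[\cite{VV}]\label{t:vv}
If $L$ is a Legendrian approximation of the connected binding of an open book, then $\mathfrak L(L)\ne0$.
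\end{thm}

\begin{thm}[{\cite[Theorem~1.6]{LWZ}}]\label{t:lwz}
Let $L$ be a Legendrian knot of genus $g$ in any contact structure on $S^3$. Suppose that $\mathrm{tb}(L)\ne1$, $\mathrm{tb}(L)-\mathrm{rot}(L)=2g-1$ and $\mathfrak L(L)\ne0$. Then Legendrian surgery on $L$ has nonzero contact invariant.
\end{thm}

\subsection*{Rational surfaces}

Let $A$ be a connected, embedded symplectic surface of positive square in a closed symplectic 4--manifold $X$. We identify homology and cohomology by Poincar\'e duality.

\begin{thm}[\cite{MS}]\label{t:ruled}
If $c_1(X)\cdot A>0$, then $X$ is a blow--up of a rational or ruled surface.
\end{thm}

Suppose that $X$ is diffeomorphic to $\CP^2\#N\overline{\CP}{}^2$. Call a basis $H,E_1,\dots,E_N$ of $H_2(X;\Z)$ \emph{standard} if it corresponds to the usual basis under an orientation--preserving diffeomorphism and $c_1(X)=3H-\sum E_i$.

\begin{thm}[\cite{LL}]\label{t:basis}
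A standard basis exists. If $E$ is the class of a smoothly embedded sphere with $E^2=-1$ and $c_1(X)\cdot E=1$, then $E$ is represented by a symplectic sphere.
\end{thm}

Such a class $E$ has a possibly reducible $J$--holomorphic representative for every tame $J$. Choosing $J$ so that $A$ is holomorphic, we get
\begin{equation}\label{e:positive}
A\cdot E\ge0.
\end{equation}

\section{The proof of Theorem~\ref{t:main}}\label{s:main}

Let $F$ be the fiber of $K$ and $\varphi$ its monodromy, taken to be the identity on a collar of $\partial F$. Then $(F,\varphi^{-1})$ is an open book of $S^3$ with binding $\mk$.

For $n\ge2$, let $\Si_n$ be obtained by removing $n-1$ open disks from the collar. Label its boundary components $\delta_1,\dots,\delta_n$ so that $\delta_n=\partial F$, and let $t_i$ be the right--handed twist along $\delta_i$. The open book
\[
(\Si_n,\ \varphi^{-1}t_1\cdots t_{n-1})
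\]
comes from $(F,\varphi^{-1})$ by $n-1$ positive stabilizations along boundary--parallel arcs. Its binding consists of $\delta_n=\mk$ and $n-1$ meridians of $\mk$.

Let $L_n$ be the Legendrian realization of a curve in the page parallel to $\delta_n$. It is a Legendrian approximation of the original binding \cite{VV,BEV}, which has self--linking number $2g-1$. Therefore
\[
\mathrm{tb}(L_n)=1-n,\qquad \mathrm{tb}(L_n)-\mathrm{rot}(L_n)=2g-1.
\]
Legendrian surgery on $L_n$ gives the contact manifold
\[
(S^3_{-n}(\mk),\xi_n)=M(\Si_n,\ \varphi^{-1}t_1\cdots t_n),
\]
and $c(\xi_n)\ne0$ by Theorems~\ref{t:vv} and~\ref{t:lwz}. We first reduce to integer slopes.

\begin{prop}\label{p:rational}
Suppose that $\xi_n$ is not fillable. Then, for each rational $r\in(n,n+1)$, the manifold $S^3_{-r}(\mk)$ carries a nonfillable contact structure with nonzero invariant.
\end{prop}

\begin{proof}
Perform contact $(n-r)$--surgery on $L_{n+1}$. Since $-1<n-r<0$, the algorithm of \cite{DGS} turns this into Legendrian surgery on $L_{n+1}$ and on a sequence of further knots, each a possibly stabilized pushoff of the previous one. The resulting structure $\xi_r$ on $S^3_{-r}(\mk)$ is thus obtained from $\xi_{n+1}$ by Legendrian surgeries, so $c(\xi_r)\ne0$.

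We choose each stabilization to be the one realized by stabilizing the open book at the outer boundary component, as in the passage from $L_m$ to $L_{m+1}$. All the new holes and all the surgery curves then lie in the planar region between $L_{n+1}$ and the outer boundary. Cap off the outer boundary and the new holes. This region becomes a disk, so the twists supported in it become trivial.

What remains is the closed--up fiber with the $n$ holes $\delta_1,\dots,\delta_n$, all lying in a disk disjoint from the support of $\varphi$, and with monodromy $\varphi^{-1}t_1\cdots t_n$. This is the open book of $\xi_n$. If $\xi_r$ were fillable, it would be strongly fillable, and $\xi_n$ would be fillable by Theorem~\ref{t:capping}.
\end{proof}

Fix $n\ge2$, and write $Y=S^3_{-n}(\mk)$. Let $\mu\subset Y$ be a meridian of $\mk$.

\begin{prop}\label{p:cap}
The contact manifold $(Y,\xi_n)$ is the concave boundary of a compact symplectic manifold $C$ with the following properties.
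\begin{enumerate}
\item[(a)] $C$ contains a symplectic surface $A$ of genus $g$ and square $n$.
\item[(b)] $\mu$ bounds a 2--chain in $C$ whose intersection number with $A$ is $\pm1$.
\item[(c)] $H_1(C;\Z)=0$ and $b_2(C)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The open book $(\Si_n,\varphi)$ is the boundary connected sum of $(F,\varphi)$ and $n-1$ annuli with trivial monodromy. Since $(F,\varphi)$ supports the standard structure on $S^3$, the manifold $M(\Si_n,\varphi)$ has the Stein filling $Z=\natural^{n-1}S^1\times B^3$.

Let $V$ be the cobordism of Theorem~\ref{t:monoid} from $Y\sqcup M(\Si_n,\varphi)$ to $M(\Si_n,t_1\cdots t_n)$, and let $D$ be the disk bundle of Theorem~\ref{t:bundle}. Set
\[
C=Z\cup V\cup D,
\]
and let $A$ be the zero section of $D$. This gives (a). The binding component $\delta_1\subset Y$ is a meridian of $\mk$. It is homologous in $V$ to a binding component of $\partial D$, which bounds a fiber of $D$. This gives (b).

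The space $Z\cup V$ is homotopy equivalent to $Z\cup_{\Si_n}Y$. The maps $H_1(\Si_n)\to H_1(Z)$ and $H_1(\partial D)\to H_1(D)$ are onto, so $H_1(Y)\to H_1(C)$ is onto. Since $\mu$ generates $H_1(Y)$, (b) implies $H_1(C)=0$. Hence $H_1(C,Y)=0$, and $b_3(C)=0$ by duality. Finally,
\[
\chi(C)=\chi(Z)-\chi(\Si_n)+\chi(D)=(2-n)-(2-2g-n)+(2-2g)=2,
\]
so $b_2(C)=1$.
\end{proof}

Now assume that $n\ge2g-1$ and that $\xi_n$ is fillable. Let $W$ be a strong filling, blown up three times, and form the closed symplectic manifold
\[
X=W\cup_YC.
\]
Call a sequence of integers $v=(d;m_1,\dots,m_N)$, with $N\ge3$, \emph{reduced} if
\[
m_1\ge\dots\ge m_N\ge0\quad\text{and}\quad d\ge m_1+m_2+m_3.
\]

\begin{prop}\label{p:reduced}
The manifold $X$ is diffeomorphic to $\CP^2\#N\overline{\CP}{}^2$ with $N\ge3$. In some standard basis, $A=dH-\sum m_iE_i$ with $(d;m_1,\dots,m_N)$ reduced.
\end{prop}

\begin{proof}
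By adjunction, $c_1(X)\cdot A=n+2-2g>0$. So $X$ is a blown--up rational or ruled surface by Theorem~\ref{t:ruled}, and $b_2^+(X)=1$.

Suppose that $X$ is a blown--up ruled surface over a base $B$ of positive genus, with fiber class $f$. The orthogonal complement of $A$ is negative definite and $f^2=0$, so $A\cdot f\ne0$. Then $A\to B$ has nonzero degree, and $H_1(A;\Q)\to H_1(B;\Q)$ is onto. This is impossible, because the map factors through $H_1(C;\Q)=0$. Thus $X$ is rational, and $N\ge3$ because of the three blow--ups.

In any standard basis, \eqref{e:positive} applied to $E_i$ and $H-E_1-E_2$ gives $m_i\ge0$ and $d\ge0$. Choose a standard basis minimizing $d$, ordered so that the $m_i$ do not increase. The class $H-E_1-E_2-E_3$ is represented by a smooth sphere of square $-2$ and is orthogonal to $c_1(X)$. Reflection in it therefore gives another standard basis, in which $d$ is replaced by $2d-m_1-m_2-m_3$. Minimality yields $d\ge m_1+m_2+m_3$.
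\end{proof}

For $v=(d;m_1,\dots,m_N)$ put
\[
q(v)=d^2-\sum m_i^2,\qquad e(v)=3d-\sum m_i.
\]
The next lemma is a variant of Noether's classical inequality for plane curves.

\begin{lem}\label{l:noether}
Let $v$ be reduced with $e(v)\ge0$, and let $k=d-m_1$. Then $3q(v)\ge k\,e(v)$. In particular, $q(v)\ge0$.
\end{lem}

\begin{proof}
For every real $\lambda$,
\begin{equation}\label{e:lambda}
q(v)-\lambda e(v)=d(d-3\lambda)-\sum m_i(m_i-\lambda).
\end{equation}
If $2m_1<k$, then every $m_i$ is less than $d/3$. Taking $\lambda=d/3$ gives $3q(v)\ge d\,e(v)\ge k\,e(v)$.

If $2m_1\ge k$, take $\lambda=k/2$. Since $k\ge m_2+m_3$, we have $m_i\le\lambda$ for $i\ge3$. Substituting $d=k+m_1$, we find that the right side of \eqref{e:lambda} is at least
\[
k(m_1-\lambda)-m_2(m_2-\lambda).
\]
This is nonnegative because $m_1\ge\lambda$ and $0\le m_2\le\min(k,m_1)$. Hence $2q(v)\ge k\,e(v)\ge0$.
\end{proof}

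We now show that $n\le4g+5$. Let $v$ be the sequence given by Proposition~\ref{p:reduced}, so that
\begin{equation}\label{e:qe}
q(v)=n,\qquad e(v)=n+2-2g.
\end{equation}
Let $s$ be the number of nonzero $m_i$.

Suppose first that $s=2$ and $d=m_1+m_2$. Then $n=2m_1m_2$ and $g=(m_1-1)(m_2-1)$. Since $g>0$, we have $m_2\ge2$, and
\[
4g+4-n=2(m_1-2)(m_2-2)\ge0.
\]

In all other cases, form $v'$ by subtracting $3$ from $d$ and $1$ from each nonzero $m_i$. We claim that $v'$ is reduced. This is immediate if $s\ge3$, or if $s=2$ and $d>m_1+m_2$. If $s=1$, the conditions $n>0$ and $g>0$ exclude $d=m_1$ and $d=m_1+1$ respectively, so $d-3\ge m_1-1$. If $s=0$, the same conditions force $d\ge3$. This proves the claim.

From \eqref{e:qe} we compute
\[
q(v')=4g+5-n-s,\qquad q(v')+e(v')=2g-2\ge0.
\]
If $e(v')<0$, the second identity gives $q(v')>0$. If $e(v')\ge0$, Lemma~\ref{l:noether} gives $q(v')\ge0$. In both cases $n\le4g+5$.

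Therefore $\xi_n$ is not fillable for $n\ge4g+6$. Together with Proposition~\ref{p:rational}, this proves Theorem~\ref{t:main}.\qed

\section{The proof of Theorem~\ref{t:refined}}\label{s:refined}

Let $X_n(K)$ be the trace of $n$--surgery on $K$, and let $A'$ generate its second homology. We need two facts about correction terms. First, by \cite{NW}, if $\mathfrak t$ is a spin$^c$ structure on $X_n(K)$ with $|\langle c_1(\mathfrak t),A'\rangle|=n-2i$ and $0\le i\le n/2$, then
\begin{equation}\label{e:niwu}
d(S^3_n(K),\mathfrak t)=\frac{(n-2i)^2-n}{4n}-2V_i.
\end{equation}
Here $V_i-V_{i+1}\in\{0,1\}$, and $V_i=0$ for $i\ge g$. Second, by \cite[Theorem~9.6]{OS1}, a negative definite 4--manifold $W$ bounded by a rational homology sphere $Y$ satisfies
\begin{equation}\label{e:os}
c_1(\mathfrak s)^2+b_2(W)\le4d(Y,\mathfrak s)
\end{equation}
for every spin$^c$ structure $\mathfrak s$ on $W$.

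Continue to assume that $n\ge2g-1$ and that $\xi_n$ is fillable, and keep the notation $X=W\cup_YC$.

\begin{prop}\label{p:char}
Let $c\in H_2(X;\Z)$ be characteristic, with $c\cdot A=n-2i$ and $0\le i\le n/2$. Then
\[
c^2-\sigma(X)\le8V_i.
\]
\end{prop}

\begin{proof}
Since $Y=-S^3_n(K)$, we can also form the closed manifold $X'=W\cup_YX_n(K)$. We compare its intersection lattice with that of $X$.

Let $P$ be either $C$ or $X_n(K)$. By Proposition~\ref{p:cap}, in both cases $H_2(P,Y)\cong H^2(P)\cong\Z$. A generator has boundary $\mu$ and meets $A$, respectively $A'$, once up to sign. Since $H_2(Y)=0$, there is an exact sequence
\[
0\to H_2(W\cup_YP)\to H_2(W,Y)\oplus H_2(P,Y)\to H_1(Y),
\]
whose last map is the same for the two choices of $P$. This identifies $H_2(X)$ with $H_2(X')$. Over $\Q$ the two summands are orthogonal, and the generator of the second is $\pm A/n$, respectively $\pm A'/n$. So the identification is an isometry taking $A$ to $\pm A'$.

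The image of $c$ is thus characteristic, and so it is the first Chern class of a spin$^c$ structure $\mathfrak s$ on $X'$. The manifold $W$ is negative definite because $b_2^+(X)=1$. By \eqref{e:niwu} and \eqref{e:os},
\[
c^2-\frac{(n-2i)^2}{n}+b_2(W)\le-4d(S^3_n(K),\mathfrak s)=1-\frac{(n-2i)^2}{n}+8V_i.
\]
Since $\sigma(X)=1-b_2(W)$, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:refined}]
Let $n=\lfloor r\rfloor$. The hypothesis implies $n\ge2g-1$. By Proposition~\ref{p:rational} it suffices to show that $\xi_n$ is not fillable, so suppose that it is.

The class $c_1=c_1(X)$ satisfies
\[
c_1^2-\sigma(X)=8,\qquad c_1\cdot A=n-2(g-1).
\]
Proposition~\ref{p:char} gives $V_{g-1}\ge1$. Since $V_g=0$, it follows that $b\le g$, and that $V_i=1$ exactly for $g-b\le i\le g-1$.

In the basis of Proposition~\ref{p:reduced}, let $f=H-E_1$ and $k=A\cdot f=d-m_1\ge0$. Since $f^2=0$ and $c_1\cdot f=2$, the characteristic class $c=c_1+2f$ satisfies
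\[
c^2-\sigma(X)=16,\qquad c\cdot A=n-2(g-1-k).
\]
If $k<b$, then $g-b\le g-1-k\le g-1$, so $V_{g-1-k}=1$. This contradicts Proposition~\ref{p:char}, and therefore $k\ge b$.

Lemma~\ref{l:noether} and \eqref{e:qe} now give
\[
3n\ge k(n+2-2g)\ge b(n+2-2g),
\]
that is, $(b-3)n\le b(2g-2)$. This contradicts the assumption on $r$.
\end{proof}

\noindent\textbf{Remark.} For the torus knot $T_{p,p+1}$ with $p>15$ we have $b=p$, and the last inequality reads $n\le(p+1)^2+3$. The plane curve $y^pz=x^{p+1}$ gives an embedding of the trace with $n=(p+1)^2$ in $\CP^2$. For these knots the estimate is thus within $3$ of a value that occurs in a rational surface.

\begin{thebibliography}{LOSS}
\bibitem[Av]{Av} R Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. 19 (2021).
\bibitem[Ba]{Ba} J\,A Baldwin, \emph{Contact monoids and Stein cobordisms}, Math. Res. Lett. 19 (2012).
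\bibitem[BE]{BE} J\,A Baldwin, J\,B Etnyre, \emph{Admissible transverse surgery does not preserve tightness}, Math. Ann. 357 (2013).
\bibitem[BEV]{BEV} K\,L Baker, J\,B Etnyre, J Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. 90 (2012).
\bibitem[BL]{BL} M Borodzik, C Livingston, \emph{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma 2 (2014).
\bibitem[Ch]{Ch} W Chen, \emph{Small symplectic 4--manifolds via contact gluing and some applications}, arXiv:2503.05932.
\bibitem[CM]{CM} J Conway, H Min, \emph{Classification of tight contact structures on surgeries on the figure--eight knot}, Geom. Topol. 24 (2020).
\bibitem[DGS]{DGS} F Ding, H Geiges, A\,I Stipsicz, \emph{Surgery diagrams for contact 3--manifolds}, Turkish J. Math. 28 (2004).
\bibitem[EH]{EH} J\,B Etnyre, K Honda, \emph{Tight contact structures with no symplectic fillings}, Invent. Math. 148 (2002).
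\bibitem[Ga1]{Ga1} D\,T Gay, \emph{Symplectic 2--handles and transverse links}, Trans. Amer. Math. Soc. 354 (2002).
\bibitem[Ga2]{Ga2} D\,T Gay, \emph{Open books and configurations of symplectic surfaces}, Algebr. Geom. Topol. 3 (2003).
\bibitem[GaS]{GaS} D\,T Gay, A\,I Stipsicz, \emph{On symplectic caps}, in: Perspectives in analysis, geometry, and topology, Progr. Math. 296 (2012).
\bibitem[GS]{GS} M Golla, L Starkston, \emph{Rational cuspidal curves and symplectic fillings}, J. Symplectic Geom. 22 (2024).
\bibitem[Ha]{Ha} R Hartshorne, \emph{Curves with high self--intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969).
\bibitem[He]{He} M Hedden, \emph{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications 19 (2010).
\bibitem[KT]{KT} A Kaloti, B Tosun, \emph{Hyperbolic rational homology spheres not admitting fillable contact structures}, Math. Res. Lett. 24 (2017).
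\bibitem[Ku]{Ku} F K\"utle, \emph{Courbes symplectiques de haute auto--intersection dans les surfaces symplectiques}, PhD thesis, Nantes (2021).
\bibitem[LL]{LL} T-J Li, A-K Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4--manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).
\bibitem[LOSS]{LOSS} P Lisca, P Ozsv\'ath, A\,I Stipsicz, Z Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three--manifolds}, J. Eur. Math. Soc. 11 (2009).
\bibitem[LS]{LS} P Lisca, A\,I Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact three--manifolds, I}, Geom. Topol. 8 (2004).
\bibitem[LWZ]{LWZ} Z Li, S Wan, H Zhou, \emph{Surgeries on knots and tight contact structures}, arXiv:2510.05294.
\bibitem[MS]{MS} D McDuff, D Salamon, \emph{A survey of symplectic 4--manifolds with $b^+=1$}, Turkish J. Math. 20 (1996).
\bibitem[MT]{MT} T\,E Mark, B Tosun, \emph{Fillable contact structures from positive surgery}, Trans. Amer. Math. Soc. Ser. B 11 (2024).
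\bibitem[NW]{NW} Y Ni, Z Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).
\bibitem[OO1]{OO1} H Ohta, K Ono, \emph{Simple singularities and topology of symplectically filling 4--manifold}, Comment. Math. Helv. 74 (1999).
\bibitem[OO2]{OO2} H Ohta, K Ono, \emph{Symplectic 4--manifolds containing singular rational curves with $(2,3)$--cusp}, S\'emin. Congr. 10 (2005).
\bibitem[OS1]{OS1} P Ozsv\'ath, Z Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four--manifolds with boundary}, Adv. Math. 173 (2003).
\bibitem[OS2]{OS2} P Ozsv\'ath, Z Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. 129 (2005).
\bibitem[VV]{VV} D\,S Vela-Vick, \emph{On the transverse invariant for bindings of open books}, J. Differential Geom. 88 (2011).
\bibitem[We]{We} C Wendl, \emph{Non--exact symplectic cobordisms between contact 3--manifolds}, J. Differential Geom. 95 (2013).
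\end{thebibliography}

\end{document}
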